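# Tiling by rectangles with ratios in a number field

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Prasolov and M. Skopenkov found a necessary condition for a rectangle to be tilable by rectangles of given ratios, and asked whether it is sufficient. We refine their condition and prove that the refined one is

- sufficient for any number of ratios in a number field of degree at most 4, and for three ratios in degree 5;
- insufficient for four ratios in every degree starting from 5;
- sufficient off the boundary of a convex cone, in any degree, if few embeddings of the field put the ratios in a half-plane.

The original condition turns out to be sufficient in degree at most 3. For more than two ratios, the best complete solution known before was F. Sharov's one for quadratic fields.

## 1. Introduction

All rectangles below have horizontal and vertical sides, and all tilings are finite. The *ratio* of a rectangle is its width divided by its height. Putting rectangles side by side adds their ratios, and stacking them adds the reciprocals. By a theorem of M. Dehn [3], these two operations produce every rectangle that can be tiled by squares. For other tiles the question is harder.

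**Problem 1.1** ([5, 6]). Given $c_1,\dots,c_n>0$, find all $c$ such that a rectangle of ratio $c$ can be tiled by rectangles with ratios in $\{c_1,\dots,c_n\}$.

We call such numbers $c$ *tilable*. Our starting point is the following result.

**Theorem 1.2** ([8, Theorem 1.3]). *If $c$ is tilable, then $c=C(c_1,\dots,c_n)$ for a function $C\in\mathbb Q(z_1,\dots,z_n)$ which is homogeneous of degree $1$ and has positive real part whenever all the $z_i$ do.*

For $n\le2$ the converse holds [5, Theorem 5], [8, Corollary 2.7]. Problem 1.4 of [8] asks about larger $n$. These results give no algorithm for recognizing tilable numbers. Explicit answers, with rotation of the tiles allowed, were found by C. Freiling, M. Laczkovich and D. Rinne [5] for one quadratic ratio, and by F. Sharov [10] for several ratios in a quadratic field.

We use a special class of functions. Let $A_1,\dots,A_n$ be real symmetric nonnegative definite $r\times r$ matrices with positive definite sum. Put $A(z)=\sum z_iA_i$ and
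$$F(z)=\frac1{\bigl(A(z)^{-1}\bigr)_{11}}.$$
For positive $z$ we have $F(z)=\min\{v^TA(z)v: v_1=1\}$. We call $F$ a *Bessmertnyĭ function* of *size* $r$; see [1]. It is a function *over $\mathbb Q$* if the matrices are rational. In that case it has all the properties listed in Theorem 1.2.

Our main result turns Theorem 1.2 into a criterion.

**Theorem 1.3.** *Let $K\subset\mathbb R$ be a field containing $c_1,\dots,c_n>0$. For $c>0$ consider the conditions:*

1. *$c$ is tilable;*
2. *$c=F(c_1,\dots,c_n)$ for a Bessmertnyĭ function $F$ over $\mathbb Q$;*
3. *$c\in K$, and $1\otimes c=\sum_j y_j\otimes c_{i_j}y_j$ in $K\otimes_{\mathbb Q}K$ for some $y_j\in K$ and indices $i_j$.*

*Always $(1)\Rightarrow(2)\Leftrightarrow(3)$. If $[K:\mathbb Q]\le4$, or if $n\le3$ and $[K:\mathbb Q]\le5$, then the three conditions are equivalent.*

The necessity is essentially classical. Condition (2) is the Dirichlet principle, and (3) is the additivity of generalized areas used in [5, 6, 10]. The sufficiency is new. For $n\ge4$ the bound on the degree is the best possible.

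**Theorem 1.4.** *Let $t\in(-\frac14,\frac14)$ be an algebraic number with at least five conjugates in this interval. For the four ratios*
$$\frac{1-t-3t^2}{1-t},\qquad \frac{1+t-3t^2}{2-t},\qquad \frac{1-2t^2}{1+t},\qquad \frac{1-4t^2}{2+t},$$
*the number $c=6+t-19t^2$ satisfies (2) and (3) but is not tilable.*

For instance, $t=\frac14\cos\frac{2\pi}{11}$ has degree 5. A small generator of a totally real field gives an example of any larger degree.

The criterion is algorithmic.

**Corollary 1.5.** *For algebraic $c,c_1,\dots,c_n$, tilability is decidable if $n\le 2$, and in both cases of Theorem 1.3.*

In higher degrees we get an answer up to the boundary of a cone. Throughout, a *half-plane* is bounded by a line through $0$. Call an embedding $\sigma\colon K\to\mathbb C$ *one-sided* if either it is real and all $\sigma(c_i)>0$, or it is nonreal and all $\sigma(c_i)$ lie in a closed half-plane. A horizontal stretching allows us to assume $c_1=1$.

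**Theorem 1.6.** *Let $c_1=1$, and let $K=\mathbb Q(c_1,\dots,c_n)$ be a number field with at most $5$ one-sided embeddings, or at most $7$ if $n\le3$. Let $\mathcal D\subset K\otimes\mathbb R$ be the closure of the set of numbers satisfying (2). Then $\mathcal D$ is a convex cone with nonempty interior, and every $c\in K$ in its interior is tilable.*

Finally, we return to the question of [8]. By Theorem 1.4 the answer is negative from degree 5 on. In low degree it is positive.

**Theorem 1.7.** *The converse of Theorem 1.2 holds for every $n$ if $c_1,\dots,c_n$ lie in a field of degree at most $3$.*

We do not settle the case of three ratios in degree at least 6 in Theorem 1.3, nor degree 4 in Theorem 1.7. Nor do we determine how far the bounds in Theorem 1.6 can be raised.

In §2 we collect the tools, including a new family of tilings. In §3 we prove the results above.

## 2. Main ideas

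### 2.1. Networks

If $a,b$ are tilable and $q>0$ is rational, then $a+b$, $ab/(a+b)$ and $qa$ are tilable.

We use the correspondence of [2]; see also [8, Lemma 2.2]. *A number $c>0$ is tilable if and only if it is the conductance of a planar network with two terminals on the outer face and with edge conductances in $\{c_1,\dots,c_n\}$.* Edges carrying no current are discarded here.

Suppose that the edge conductances of a connected network are positive rational multiples of the variables $z_i$. Ground the second terminal and take the Laplacian as $A(z)$. This shows that the conductance is a Bessmertnyĭ function over $\mathbb Q$. In particular, $(1)\Rightarrow(2)$.

If all $\operatorname{Re}z_i>0$, then $A(z)$ and hence $A(z)^{-1}$ have positive definite Hermitian part. By homogeneity, if all $z_i$ lie in an open half-plane, then $F(z)$ is defined and lies in the same half-plane. The same is true for
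$$F^*(z)=1/F(1/z_1,\dots,1/z_n).$$
Passing to $F^*$ corresponds to rotating a tiling through a right angle.

### 2.2. Dehn identities

Let $k$ be $\mathbb Q$ or $\mathbb R$. A nonnegative definite matrix over $k$ is a sum of matrices $aa^T$ with $a\in k^r$. Thus a Bessmertnyĭ function over $k$ is given by indices $i_j$ and vectors $a_j$ spanning $k^r$:
$$A(z)=\sum_j z_{i_j}a_ja_j^T .$$
Let $c,z_1,\dots,z_n$ be invertible elements of a commutative $k$-algebra $R$. A *Dehn identity* is an equality in $R\otimes_kR$ of the form
$$1\otimes c=\sum_j y_j\otimes x_j,\qquad x_j=z_{i_j}y_j. \tag{D}$$
Denote by $Y$ and $X$ the $k$-spans of the $y_j$ and of the $x_j$.

**Lemma 2.1.**

(a) *Let $A(z)$ be invertible and $c=F(z)$. Put $v=cA(z)^{-1}e_1$ and $y_j=a_j\cdot v$. Then* (D) *holds. The differential of $F(z)$ with respect to the vectors $a_j$ has as its image the span of the products $xy$, where $x\in X$, $y\in Y$.*

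(b) *If* (D) *holds, then there is a Bessmertnyĭ function $F$ over $k$ of size $\dim Y$ such that $c=F(z)$, provided its matrix $A(z)$ is invertible.*

(c) *Identity* (D) *gives a Dehn identity for $1/c,1/z_1,\dots,1/z_n$, in which the dimensions of $X$ and $Y$ are interchanged.*

*Proof.* For any $v\in R^r$ and $y_j=a_j\cdot v$ we have
$$\sum_j y_j\otimes x_j=\sum_l v_l\otimes (A(z)v)_l. \tag{2.1}$$

(a) Here $v_1=1$ and $A(z)v=ce_1$, which gives (D). Further,
$$dF=v^T(dA)v=2\sum_j x_j\,(da_j\cdot v),$$
and the coordinates of $v$ span $Y$.

(b) Apply to the second factor in (D) a functional equal to $1$ at $c$. This shows that $1\in Y$. Choose a basis $v_1=1,v_2,\dots,v_r$ of $Y$ and define $a_j$ by $y_j=a_j\cdot v$. These vectors span $k^r$. By (2.1) we get $A(z)v=ce_1$, so $c=F(z)$.

(c) Interchange the factors and divide each of them by $c$. ∎

Parts (a) and (b) prove $(2)\Leftrightarrow(3)$.

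### 2.3. A cyclic tiling

The following construction generalizes the pinwheel of five rectangles, which is its case $p=q=1$.

**Lemma 2.2.** *If $g_1,g_2,g_3$ are tilable and $\alpha_j,\beta_j\in\mathbb Q$, then the number*
$$G=\min_{\tau\in\mathbb R}\sum_{j=1}^3 g_j(\alpha_j+\beta_j\tau)^2$$
*is zero or tilable.*

*Proof.* Terms with $\beta_j=0$ can be split off. After multiplying the $g_j$ by rational numbers, the other terms take the form $g_j(\tau-s_j)^2$. Merge the terms with equal $s_j$. One term gives $0$, and two terms give $(s_1-s_2)^2g_1g_2/(g_1+g_2)$.

Suppose three terms remain. By a rational affine change of $\tau$ we may assume that $(s_1,s_2,s_3)=(-p,0,q)$ with positive integers $p,q$. Put $N=p+q$. Let $\tau\in(-p,q)$ be the point of minimum, and set
$$w_1=g_1(\tau+p),\quad h_1=\frac{\tau+p}{p},\qquad w_3=g_3(q-\tau),\quad h_3=\frac{q-\tau}{q}.$$
Since $\sum g_j(\tau-s_j)=0$, we have
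$$w_1-w_3=-g_2\tau,\quad h_1-h_3=\frac{N\tau}{pq},\quad pw_1+qw_3=G,\quad ph_1+qh_3=N .$$
We shall tile the rectangle $[0,G]\times[0,N]$.

Let $f_m=1$ if $m\bmod N\in\{0,\dots,p-1\}$, and $f_m=0$ otherwise. Let $(w(m),h(m))$ be $(w_1,h_1)$ in the first case and $(w_3,h_3)$ in the second. Put
$$P_{ij}=\sum_{m=j}^{i+j-1}w(m),\qquad Q_{ij}=\sum_{m=i}^{i+j-1}h(m).$$
For $0\le i,j<N$ take the rectangle $[P_{ij},P_{i+1,j}]\times[Q_{ij},Q_{i,j+1}]$. Its ratio is $pg_1$ or $qg_3$.

For $0<i,j<N$ take also the rectangle with opposite corners $(P_{i,j-1},Q_{i-1,j})$ and $(P_{ij},Q_{ij})$, unless it is degenerate. We have
$$P_{ij}-P_{i,j-1}=-g_2\tau\,(f_{i+j-1}-f_{j-1}),\qquad Q_{ij}-Q_{i-1,j}=\frac{N\tau}{pq}\,(f_{i+j-1}-f_{i-1}).$$
If both brackets are nonzero, then they are equal. So in the nondegenerate case the two differences have opposite signs, and the ratio is $pqg_2/N$.

All these rectangles lie in $[0,G]\times[0,N]$. Take a general interior point $(x,y)$. Let $a_{ij}$ and $b_{ij}$ be the indicators of $x<P_{ij}$ and $y<Q_{ij}$. The number of rectangles containing the point is
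$$\sum_{0\le i,j<N}(a_{i+1,j}-a_{ij})(b_{i,j+1}-b_{ij})-\sum_{0<i,j<N}(a_{ij}-a_{i,j-1})(b_{ij}-b_{i-1,j}).$$
Sum the first expression by parts, in $i$ and then in $j$, using $a_{0j}=b_{i0}=0$ and $a_{Nj}=b_{iN}=1$. It becomes $1$ plus the second sum. Thus the point is covered exactly once. ∎

### 2.4. Long strips

With more than three terms, we can still approximate.

**Lemma 2.3.** *Let $F$ be a Bessmertnyĭ function over $\mathbb Q$ of size at most $2$. There is a sequence of planar networks, with edge conductances being positive rational multiples of the $z_i$, whose conductances tend to $F(z)$ whenever all $z_i$ lie in an open half-plane.*

*Proof.* Split off a linear function, as in Lemma 2.2. It remains to treat
$$G=\min_\tau\sum_j g_j(\tau-s_j)^2,$$
where there are at least two terms, the $s_j$ are distinct integers, and the $g_j$ are nonzero linear forms in $z$ with nonnegative rational coefficients. First let $z$ be positive, and let $\tau$ be the point of minimum.

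In the plane with coordinates $(\alpha,\beta)$, join $(m+s_j,0)$ to $(m,1)$ by a segment, for all $j$ and all $m\in\mathbb Z$. Make every crossing a vertex. Give conductance $g_j/h$ to a piece of a $j$-th segment having vertical extent $h$. The potential $U=\alpha+\tau\beta$ sends the constant current $g_j(\tau-s_j)$ along each $j$-th segment. Hence it obeys Kirchhoff's law everywhere.

Cut the network along the lines $\alpha=\frac12$ and $\alpha=L+\frac12$, where $L$ is a large integer. Keep the part between the lines and contract each line to a terminal. We get a planar network; let $C_L$ be its conductance.

The energy of $U$ between the lines is $LG$. The current across each line is $-\sum s_jg_j(\tau-s_j)=G$. Thomson's principle [4] gives $C_L\ge G/L$. The truncation of $U$ to the interval $[\frac12+|\tau|,\,L+\frac12-|\tau|]$ is constant on each line. So Dirichlet's principle gives $C_L\le LG/(L-2|\tau|)^2$.

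Thus $LC_L\to G$ for positive $z$. Holomorphic functions with positive real part form a normal family. So the convergence extends to $\operatorname{Re}z_i>0$, and by homogeneity to any open half-plane. ∎

## 3. Proof of main results

### 3.1. The cone of tilable numbers

In this subsection $c_1=1$, and $K=\mathbb Q(c_1,\dots,c_n)$ is any number field. The algebra $K\otimes\mathbb R$ is a product of copies of $\mathbb R$ and $\mathbb C$, which we call *places*. Let $\iota$ be the coordinate given by the inclusion $K\subset\mathbb R$.

Let $T\subset K$ be the set of tilable numbers, and let $\mathcal T$ be its closure in $K\otimes\mathbb R$. Then $\mathcal T$ is a convex cone. Together with $a$ and $b$ it contains $ab/(a+b)$, if $a+b$ is invertible.

**Lemma 3.1.** *The cone $\mathcal T$ has nonempty interior, and all points of $K$ in the interior are tilable.*

*Proof* (cf. [6] for the first assertion). Let $W$ be the $\mathbb Q$-span of $T$. For $b\in T$ and rational $q>0$ it contains
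$$\frac1q\Bigl(b-\frac b{1+qb}\Bigr)=\frac{b^2}{1+qb}.$$
A rational subspace is closed in $K$ in the topology of $K\otimes\mathbb R$. Letting $q\to0$ we get $b^2\in W$. Applying this to $b+b'$ shows that $W$ is a ring. Hence $W=K$.

An interior point $c\in K$ lies inside a simplex with vertices in $T$. Its barycentric coordinates are rational, so $c\in T$. ∎

Call a place *free* if some interior point of $\mathcal T$ has zero coordinate there.

**Lemma 3.2.** *The cone $\mathcal T$ contains the whole factor $\mathbb R$ or $\mathbb C$ at each free place.*

*Proof.* Take an interior point $w$ vanishing at this place and at no other. Take a small interior point $a$, not vanishing at this place, such that $w-a$ is interior. For small $\varepsilon\ne0$ in the given factor, $b=w-a+\varepsilon$ lies in $\mathcal T$. Hence so does
$$\frac{ab}{a+b}=a-\frac{a^2}{w+\varepsilon}.$$
Multiply by $|\varepsilon|$ and let $\varepsilon\to0$ along a ray. The limits point in all directions of the factor. ∎

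Let $\mathcal B$ be the product of the nonfree places; $\iota$ is one of them. Let $\mathcal S\subset\mathcal B$ be the projection of $\mathcal T$. By Lemma 3.2, $\mathcal T$ is the product of $\mathcal S$ and the free factors. So $\mathcal S$ is a closed convex cone, and the image of $T$ is dense in it.

At a nonfree place, the interior of $\mathcal S$ projects to an open convex cone missing $0$. This cone lies in an open half-plane or, at a real place, in the positive half-line. Therefore **$\dim\mathcal B$ is at most the number of one-sided embeddings.**

Call a tuple of elements of $\mathcal B$ *regular* if at each place their coordinates lie in an open half-plane. Regular tuples form an open set, which includes all tuples of interior points of $\mathcal S$. Bessmertnyĭ functions are continuous on this set and take invertible values.

**Lemma 3.3.** *Let $F$ be a Bessmertnyĭ function of size at most $2$, or of size $3$ in three variables. If $z$ is a regular tuple of points of $\mathcal S$, then $F(z),F^*(z)\in\mathcal S$.*

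*Proof.* Let the size be at most 2. By continuity we may assume that $F$ is a function over $\mathbb Q$ and that all $z_i$ come from $T$. If $C$ is the conductance of a network from Lemma 2.3, then $C(z)$ and $C^*(z)$ are tilable. Pass to the limit.

Now let the size be 3. The cubic form $\det(A_1\xi,A_2\xi,A_3\xi)$ has a real zero $\xi\ne0$ in the plane $\xi_1=0$. Complete it to a basis $\eta,\xi$ of this plane, and write $v=e_1+\tau\eta+\rho\xi$. Completing the square in $\rho$ gives
$$v^TA_iv=q_i(\tau)+\beta_i\bigl(\rho-\ell_i(\tau)\bigr)^2 .$$
Here $q_i$ is a nonnegative polynomial of degree at most 2, $\beta_i\ge0$, and $\ell_i$ is affine.

If all $\beta_i>0$, then the linear dependence of the vectors $A_i\xi$ says that the $\ell_i$ are collinear in the space of affine functions. If some $\beta_i=0$, the remaining $\ell_i$ are trivially collinear. So we may write $\ell_i=\ell_0+s_i\ell$. Minimizing over $\rho$ we get
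$$F(z)=\min_\tau\Bigl(\sum z_iq_i(\tau)+G(z)\ell(\tau)^2\Bigr),\qquad G(z)=\min_\rho\sum z_i\beta_i(\rho-s_i)^2 .$$
If $G=0$, then $F$ has a representation of size 2. Otherwise $F(z)=H(z,G(z))$ and $F^*(z)=H^*(z,G^*(z))$, where $G$ and $H$ have size 2. The tuples $(z,G(z))$ and $(z,G^*(z))$ are regular, so the first case applies. ∎

### 3.2. Proof of Theorem 1.6

By Lemma 3.1 it suffices to show that $\mathcal D=\mathcal T$. We already know that $\mathcal T\subset\mathcal D$.

Fix interior points $z_1,\dots,z_n$ of $\mathcal S$. We claim that $F(z)\in\mathcal S$ for every Bessmertnyĭ function $F$. Suppose not. Then there is a linear functional $\lambda$, nonnegative on $\mathcal S$, with $\lambda(F(z))<0$.

Keep the indices $i_j$ fixed and let the real vectors $a_j$ range over all systems spanning $\mathbb R^r$. Consider the quotient $\lambda(F(z))/\iota(F(z))$. Applying an invertible upper triangular matrix to all $a_j$ multiplies $F$ by a positive constant, and so preserves the quotient. By such a matrix we can achieve $\sum a_ja_j^T=I$. This equation defines a compact set. Hence the quotient attains its minimum, say $-m$ with $m>0$.

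Take a minimizing $F$ and put $\mu=\lambda+m\iota$. As a function of the $a_j$, the number $\mu(F(z))$ has its minimum $0$ here. By Lemma 2.1(a) we get a Dehn identity for $F(z)$ such that
$$\mu(xy)=0\qquad\text{for all }x\in X,\ y\in Y.$$

Project this identity to the product $\mathcal B'$ of the places on which $\mu$ is not identically zero. There are such places, because $\mu(z_1)>0$. The form $\mu(xy)$ is nondegenerate on $\mathcal B'$. So the projections $X',Y'$ satisfy
$$\dim X'+\dim Y'\le\dim\mathcal B .$$
One of the two dimensions is therefore at most 2, or at most 3 in the case $n\le3$.

By Lemma 2.1(b),(c), in $\mathcal B'$ the element $F(z)$ coincides with $G(z)$ or $G^*(z)$ for some $G$ covered by Lemma 3.3. Denote this value, computed in $\mathcal B$, by $b$. Then $b\in\mathcal S$ and $\iota(b)>0$. Thus
$$0=\mu(F(z))=\mu(b)\ge m\,\iota(b)>0,$$
a contradiction. The claim is proved.

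Now let $c=F(c_1,\dots,c_n)$ as in (2). The determinant of $A(c_1,\dots,c_n)$ and the number $c$ are nonzero elements of $K$, so they are invertible in $\mathcal B$. Hence $F$ is continuous at the image of $(c_1,\dots,c_n)$. Approximating this tuple by interior points, we see that the image of $c$ lies in $\mathcal S$. Thus $c\in\mathcal T$. ∎

### 3.3. Proof of Theorem 1.3 and Corollary 1.5

*Proof of Theorem 1.3.* Only $(2)\Rightarrow(1)$ remains. We may assume that $c_1=1$ and $K=\mathbb Q(c_1,\dots,c_n)$. Put $d=[K:\mathbb Q]$, and take the Dehn identity over $\mathbb Q$ given by Lemma 2.1(a).

*Case 1: the products $xy$, where $x\in X$ and $y\in Y$, span $K$.* Consider $F(c_1,\dots,c_n)\in K\otimes\mathbb R$ as a function of real vectors $a_j$ near the given ones. By Lemma 2.1(a) it is a submersion. Its values at rational $a_j$ satisfy (2). So $c$ is an interior point of $\mathcal D$, and it is tilable by Theorem 1.6.

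*Case 2: the products do not span $K$.* Take a nonzero $\mathbb Q$-linear functional $\lambda$ vanishing on them. Since $K$ is a field, the form $\lambda(xy)$ is nondegenerate. Hence $\dim X+\dim Y\le d\le5$. By Lemma 2.1(c) and a rotation we may assume that $\dim Y\le2$.

If $\dim Y=1$, then all $y_j$ are rational, and $c=\sum y_j^2c_{i_j}$ is tilable.

Let $Y$ have basis $1,t$. A rational $y_j$ again contributes $y_j^2c_{i_j}$ to $c$. Write each of the other elements as $y_j=\beta_j(t-s_j)$ with rational $\beta_j,s_j$, and put $\xi_j=c_{i_j}(t-s_j)\in X$. Comparing the coefficients of $t$ and $1$ in (D), we find that $\sum\beta_j^2\xi_j=0$ and that the rest of $c$ equals $-\sum\beta_j^2s_j\xi_j$.

The cone $\{\mu\ge0:\sum\mu_j\xi_j=0\}$ is rational and polyhedral. Its extreme rays have at most $\dim X+1\le d-1$ nonzero coordinates. Decompose the vector $(\beta_j^2)$ into a sum of rational vectors $\mu$ on these rays. Each of them contributes
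$$-\sum\mu_js_j\xi_j=\sum\mu_jc_{i_j}(t-s_j)^2=\min_\tau\sum\mu_jc_{i_j}(\tau-s_j)^2 .$$
If there are at most three terms, Lemma 2.2 applies.

Otherwise there are four terms, $d=5$ and $n\le3$. So two terms, say the first two, involve the same ratio. Subtract from $\mu_1(\tau-s_1)^2+\mu_2(\tau-s_2)^2$ the largest multiple of $(\tau-s_3)^2$ that leaves it nonnegative. This multiple is rational, and the remainder is a nonnegative rational multiple of one square $(\alpha+\beta\tau)^2$ with rational $\alpha,\beta$. Merge the subtracted part with the third term. Now Lemma 2.2 applies again. ∎

*Proof of Corollary 1.5.* In all these cases tilability is equivalent to (3). For $n\le2$ this follows from the known converse of Theorem 1.2. In a basis of $K$, the tensor $M_i=\sum_{i_j=i}y_j\otimes y_j$ is an arbitrary nonnegative definite rational matrix. So (3) asks for a rational point in the convex set
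$$\Bigl\{(M_1,\dots,M_n): M_i\succeq0,\ \sum(1\otimes c_i)M_i=1\otimes c\Bigr\}.$$
The existence of a rational point in a convex semialgebraic set defined over $\mathbb Q$ is decidable [9]. ∎

### 3.4. Proof of Theorem 1.4

For $s\in\{\pm1,\pm2\}$ define
$$x_1=3t^2+t-1,\quad x_2=3t^2-t-1,\quad x_{-1}=1-2t^2,\quad x_{-2}=1-4t^2 .$$
The four ratios are $z_s=x_s/(t-s)$, and they are positive on $(-\frac14,\frac14)$. Up to a factor, the only linear relation among the polynomials $x_s$ is $\sum x_s=0$. Also $-\sum sx_s=c$. Hence $\sum(t-s)\otimes x_s=1\otimes c$, which is (3).

Suppose that a connected network with edge conductances $z_s$ has conductance $c$. Regard $t$ now as a variable, and let $t_1<\dots<t_5$ be five conjugates in the interval. The conductance of the network belongs to $\mathbb Q(t)$, so it equals $c(t_k)$ at each $t_k$.

*Step 1: the potentials are affine in $t$.* We use divided differences, in the spirit of Löwner [7]. Put $P(t)=\prod(t-t_k)$ and $\lambda(f)=\sum f(t_k)/P'(t_k)$. This functional kills polynomials of degree at most 3, and $\lambda(1/(t-s))=-1/P(s)$.

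Define real functions $\alpha,\beta$ on the vertices so that $\alpha+t\beta$ is the actual potential for $t=t_2$ and $t=t_4$. At the terminals $(\alpha,\beta)$ equals $(1,0)$ and $(0,0)$. Write $\Delta$ for the increment along an edge $e$, and $s=s(e)$ for the type of the edge. Put
$$E(t)=\sum_e z_s(t)\,(\Delta\alpha+t\Delta\beta)^2 .$$
By Dirichlet's principle $E(t_k)\ge c(t_k)$, with equality for $k=2,4$. Since $P'(t_k)>0$ for odd $k$, we get $\lambda(E-c)\ge0$. On the other hand, dividing by $t-s$ with remainder gives
$$\lambda(E-c)=-\sum_e\frac{x_s(s)}{P(s)}\,(\Delta\alpha+s\Delta\beta)^2 .$$
For $s=1,2,-1,-2$ we have $x_s(s)=3,9,-1,-15$. So all the quotients $x_s(s)/P(s)$ are positive.

It follows that $\Delta\alpha=-s\Delta\beta$ on every edge, and that $E(t_k)=c(t_k)$ for all $k$. Thus $\alpha+t_k\beta$ is the actual potential at all five points, and the current through an edge is $x_s(t_k)\Delta\beta$.

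*Step 2: a contradiction.* Let $D_s(v)$ be the sum of $\beta(v)-\beta(w)$ over the edges $vw$ of type $s$. At a nonterminal vertex, Kirchhoff's law says that the quadratic polynomial $\sum_sD_s(v)x_s$ has five roots. So $D_s(v)$ does not depend on $s$.

Put $\gamma_s=1/\prod_{s'\ne s}(s-s')$ and
$$p_s=\tfrac14\beta^3-\gamma_s(\alpha+s\beta)^2(\alpha+s\beta-1).$$
For a polynomial $f$ of degree at most 3, the sum $\sum\gamma_sf(s)$ is its coefficient of $s^3$. Hence $\sum_sp_s=0$. Each $p_s$ vanishes at the terminals, and $\alpha+s\beta$ does not change along edges of type $s$. Therefore
$$0=\sum_v\sum_sp_s(v)D_s(v)=\sum_e\Delta p_s\,\Delta\beta=\frac14\sum_e\Delta(\beta^3)\,\Delta\beta .$$
All the last summands are nonnegative. So $\Delta\beta=0$, and hence $\Delta\alpha=0$, on every edge. But $\alpha$ takes different values at the terminals. ∎

### 3.5. Proof of Theorem 1.7

Let $C$ be as in Theorem 1.2. For positive vectors $p,q$, Foster's theorem [8, Theorem 2.5] and homogeneity show that $C(up+vq)$ is the conductance of a network whose edge conductances are positive real multiples of $u$ and $v$. Dirichlet's principle now gives
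$$C(p+q)\ge C(p)+C(q),\qquad \operatorname{Re}C(z)\ge C(\operatorname{Re}z)\quad\text{if all }\operatorname{Re}z_i>0. \tag{3.1}$$
For the second inequality, write $z=up+vq$ with $\operatorname{Re}u,\operatorname{Re}v>0$. The conductance equals $\sum_e g_e|\Delta U|^2$, where $g_e$ are the edge conductances and $U$ is the complex potential. Take the real part and use $\operatorname{Re}U$ as a trial potential. By (3.1), $C$ is nondecreasing on positive vectors.

Let $c=C(c_1,\dots,c_n)$. Normalize as in §3.1, so that $\dim\mathcal B\le3$. The tuple $(c_i)$ is regular. Indeed, at a complex place it lies in a closed half-plane. No two of its members have opposite directions there, because an element of a cubic field with real image under a nonreal embedding is rational.

Take an interior point $w$ of $\mathcal S$, and put $z_i=(1-\theta)w+\theta c_i\in\mathcal B$. For $\theta=0$ the point $C(z)$ is interior to $\mathcal S$. If it is interior for $\theta=1$, then Lemma 3.1 finishes the proof. Otherwise fix $\theta\in(0,1]$ such that $b=C(z)$ is a boundary point. Take a functional $\lambda\ne0$, nonnegative on $\mathcal S$, with $\lambda(b)=0$.

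For invertible $a\in\mathcal S$ and small $q>0$ we have $ab/(a+qb)\in\mathcal S$. Differentiating at $q=0$ shows that the functional $\lambda^*(x)=-\lambda(b^2x)$ satisfies $\lambda^*(1/a)\ge0$. Also $\lambda^*(1/b)=0$.

The quadratic forms $\lambda(x^2)$ and $\lambda^*(x^2)$ have opposite signatures. So one of them has at most one positive square. Assume this is the first one; in the other case, argue with $\lambda^*$, $C^*$ and $1/z_i$, and rotate the resulting tiling. Then $\lambda$ has one of the forms
$$\gamma\sigma-\gamma'\sigma'-\gamma''\sigma''\quad(\text{real places, }\gamma>0),\qquad \operatorname{Re}(\gamma\sigma)-\gamma'\iota\quad(\sigma\text{ complex, }\gamma\neq0),$$
where $\gamma',\gamma''\ge0$. By (3.1), homogeneity and continuity, for all $z'$ near $z$ the inequalities $\lambda(z'_i)\ge0$ imply $\lambda(C(z'))\ge0$.

Call an index $i$ *tight* if $\lambda(z_i)=0$. Vary the $\sigma$-coordinates of the nontight $z_i$. As a function of these coordinates, $\operatorname{Re}(\gamma C)$ has a local minimum. Hence $C$ does not depend on them. In the real case this follows from monotonicity and analyticity, and in the complex case from the open mapping theorem.

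Since $C$ is not constant, there is a tight index. Interior points are not tight, so $\theta=1$. As $\sigma$ is injective on $K$, we can replace all nontight $c_i$ by a tight one without changing $c$.

The tight $c_i$ span a rational subspace of dimension at most 2. Being positive, they are nonnegative rational combinations of two of them. Thus $c$ is the value, at these two ratios, of a function of two variables with the properties in Theorem 1.2. It is tilable by the case $n=2$. ∎
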